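\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Gop}{\mathcal{G}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title{The critical growth of the sensitivity in a chemotaxis-Navier--Stokes system with rotational flux is doubly logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how fast a matrix-valued sensitivity $S$ may grow with the cell density before signal consumption ceases to prevent blow-up in the system
\[
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\quad
c_t+u\cdot\nabla c=\Delta c-nf(c),
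\]
coupled to the Navier--Stokes equations in a bounded convex planar domain. On the scale $|S|\lesssim(\ln\ln n)^\beta$, the critical exponent is $\beta=1$. For $\beta<1$, initial data of any size give rise to global bounded classical solutions. For $\beta=1$, we construct a smooth $S$ and a solution that forms a Dirac mass in finite time. In dimensions $d\ge3$, the same construction yields blow-up already for $|S|\le\ln\ln\ln n$ at large densities.
\end{abstract}

\section{Introduction}

\paragraph{A chemotaxis-Navier--Stokes system.}
The equations
\begin{equation}\label{sys}
\left\{\;\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
describe bacteria of density $n$ that swim in a fluid of velocity $u$ and consume an attractant $c$ (cf.\ \cite{Tuval}). Cells near surfaces need not move parallel to $\nabla c$, which is why $S$ is a matrix (cf.\ \cite{XO}). We impose
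\begin{equation}\label{bc}
(\nabla n-nS\nabla c)\cdot\nu=0,\quad\nabla c\cdot\nu=0,\quad u=0\ \text{ on }\partial\Omega,
\qquad(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
For $S=I$ and $f(c)=c$, an entropy identity leads to global smooth solutions in the plane \cite{W12}. Without the fluid, this was recently extended to all dimensions \cite{SWY}. For matrices the identity is lost. Smooth solutions have been obtained for small data \cite{LSWX,CL} and for a planar parabolic-elliptic variant \cite{AKL}. For large data there are generalized solutions \cite{W15,H20}, which in the plane become smooth after a waiting time. This was shown by Winkler \cite{W21} for the Stokes coupling and by Heihoff \cite{H22} for \eqref{sys}. In these works $S$ is bounded with respect to $n$. The blow-up examples for consumption systems in \cite{WW} and those reviewed in \cite{W26} rely on attractant being supplied through the boundary.

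This leaves two questions. Can a singularity occur during the waiting time? And how strong must the taxis be to produce one in a closed system?

\paragraph{Global smoothness below the critical rate.}
We adopt the setting of \cite{H22}. With $A$ denoting the Stokes operator, we assume that
\begin{equation}\label{hyp}
\left\{\;\begin{aligned}
&\Omega\subset\R^2\text{ is bounded, convex and smooth},\quad\phi\in W^{2,\infty}(\Omega),\\
&f\in C^1([0,\infty)),\quad f(0)=0,\quad f>0\text{ on }(0,\infty),\\
&0<n_0\in C^\iota(\Ob),\quad0<c_0\in W^{1,\infty}(\Omega),\quad u_0\in D(A^\vartheta)
\end{aligned}\right.
\end{equation}
for some $\iota>0$ and $\vartheta\in(\frac12,1)$. We write $|S|$ for the operator norm, put $L(s):=\ln\ln(s+e^e)$, and consider the condition
\begin{equation}\label{growth}
|S(x,n,c)|\le S_0(c)\,L(n)^\beta\qquad\text{with some nondecreasing }S_0.
\end{equation}

\begin{theorem}\label{T1}
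Assume \eqref{hyp} and let $S\in C^2(\Ob\times[0,\infty)^2;\R^{2\times2})$ satisfy \eqref{growth} with some $\beta<1$. Then \eqref{sys}, \eqref{bc} has a global classical solution with $n$ bounded, and $(n,c,u)\to(\frac1{|\Omega|}\io n_0,0,0)$ in $C^2(\Ob)$ as $t\to\infty$. If $|S|\le\chi$ for some $\chi\ge2$, then
\begin{equation}\label{bound}
n\le\exp\exp\big(C\chi(\ln\chi)^{3/2}\big)\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
where $C$ depends only on $\Omega$, $f$, $\phi$ and the initial data.
\end{theorem}

\noindent Here classical means that $n,c,u$ belong to $C^{2,1}(\Ob\times(0,\infty))$, that $n$ and $c$ are continuous up to $t=0$, and that $u\in C^0([0,\infty);L^2(\Omega))$. The special case $\beta=0$ says that the waiting time in \cite{H22} is zero.

\paragraph{Key ideas.}
However strongly an aggregate holds together, its cells have a chance of roughly $e^{-\chi}$ to escape for good each time its diameter halves. The total mass is finite, so only about $e^{\chi}$ halvings can occur. This explains the double exponential in \eqref{bound}.

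We encode escape in the solution $g$ of an adjoint equation with killing rate $nf(c)$. A PDE version of the last-exit decomposition from probability gives $\iint n^2f(c)g\le\io n_0$. To bound $g$ from below on aggregates, we test $\sqrt g$ with $\sinh(\lambda w_k)$, where $w_k$ is the depletion of $c$ caused by dense regions in the last $2^{-k}$ time units. Convex weights of the signal are a familiar tool for small data (cf.\ \cite{Tao}). For large data, no single weight of ours suffices, because $w_k$ does not see the gradient left by earlier consumption. We therefore add up all the weights and let the older ones absorb the errors of the younger ones (Lemmas~\ref{L:absorb} and~\ref{L:key}).

\paragraph{Blow-up at the critical rate.}
Our second result shows that Theorem~\ref{T1} fails for $\beta=1$. It concerns the system
\begin{equation}\label{free}
n_t=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\qquad c_t=\Delta c-nc,
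\end{equation}
which for $d=2$ is the case $f(c)=c$, $\phi\equiv0$, $u\equiv0$ of \eqref{sys}.

\begin{theorem}\label{T2}
Let $d\ge2$ and let $\Omega\subset\R^d$ be any bounded smooth domain. There is $S\in C^\infty(\Ob\times[0,\infty)^2;\R^{d\times d})$, vanishing for $x$ near $\partial\Omega$, with
\[
|S(x,n,c)|\le\begin{cases}L(n)&\text{if }d=2,\\ \ln(e+L(n))&\text{if }d\ge3,\end{cases}
\]
for which \eqref{free} with homogeneous Neumann conditions has a positive solution $(n,c)\in C^\infty(\Ob\times[0,T))$ with $T<\infty$ and $\|n(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow T$. The mass of $n$ can be made arbitrarily small. If $d=2$, a Dirac mass forms at time $T$.
\end{theorem}

\begin{remark}
Cutting off this $S$ at density $N$ shows that the right-hand side of \eqref{bound} cannot in general be replaced by $\exp\exp(o(\chi))$. We do not know whether the factor $(\ln\chi)^{3/2}$ can be removed. The sensitivity in Theorem~\ref{T2} is tailored to the solution, and we make no claim about stability, about the optimality of the rate for $d\ge3$, or about bounded $S$ for $d\ge3$.
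\end{remark}

\paragraph{Key ideas.}
An aggregate that shrinks in place exhausts the attractant and with it the gradient that holds it together. We therefore let it run toward the blow-up point faster than the parabolic scale, so that it always meets fresh attractant. The integrability condition behind this is of the type found by Petrovsky \cite{Pet}. The aggregate also leaks a small fraction $\eta$ of its mass, and a sensitivity of size $\ln(1/\eta)$ is then enough to confine the rest. As is customary for counterexamples in the regularity theory of systems (cf.\ \cite{Mooney}), we prescribe the solution first and read off the coefficient afterwards. To obtain an autonomous $S$, we show that time can be recovered from $(x,n,c)$.

\section{A doubly exponential bound for the cell density}

\subsection{Approximate solutions and two preliminary estimates}

Assume \eqref{hyp} and $|S|\le\chi$. We work with the approximate solutions of \cite{H20} (cf.\ \cite[Section~3.1]{H22}) and drop their index. They are global, continuous up to $t=0$ and classical for $t>0$, with $n>0$ and $c\ge0$. They solve \eqref{sys}, \eqref{bc} with $S\nabla c$ replaced by a field $b$ that vanishes near $\partial\Omega$ and satisfies $|b|\le\chi|\nabla c|$. Put
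\[
\Lop:=\partial_t+u\cdot\nabla-\Delta,\quad\mu:=nf(c),\quad m:=\io n_0,\quad M:=\|c_0\|_\infty,\quad F:=\max_{[0,M]}f,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Then
\[
\Lop n=-\nabla\cdot(nb),\qquad\Lop c=-\mu,\qquad\io n=m,\qquad0\le c\le M.
\]
Constants $C$ may change from line to line and depend only on the objects in \eqref{hyp}. We may assume that $\chi$ exceeds any given constant of this kind, and we set
\[
\lambda:=\chi(\ln\chi)^{3/2}.
\]
All auxiliary equations carry homogeneous Neumann conditions, and their solutions belong to $W^{2,1}_p$ for all $p<\infty$ (cf.\ \cite{LSU}). For $t\le1$ and $1\le p\le q\le\infty$, the Neumann heat semigroup satisfies (cf.\ \cite[Lemma~1.3]{W10})
\begin{equation}\label{heat}
\begin{gathered}
\|e^{t\Delta}z\|_q+\sqrt t\,\|\nabla e^{t\Delta}z\|_q\le Ct^{\frac1q-\frac1p}\|z\|_p,\\
\|e^{t\Delta}\nabla\cdot z\|_\infty\le Ct^{-3/4}\|z\|_4,\qquad\|\nabla e^{t\Delta}z\|_4\le C\|\nabla z\|_4 .
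\end{gathered}
\end{equation}

\begin{lemma}\label{L:fluid}
We have $\sup_t\|u\|_2^2+\int_0^\infty\|\nabla u\|_2^2\le C\chi^2$ and $\sup_t\|u\|_4\le\Lambda:=e^{C\chi^2}$.
\end{lemma}
\begin{proof}
Testing with $c$ and $1/n$ gives $\int_0^\infty\|\nabla c\|_2^2\le C$ and
\[
\frac{d}{dt}\io\ln n\ge\frac12\|\nabla\ln n\|_2^2-\frac12\|b\|_2^2 .
\]
Hence $\int_0^\infty\|\nabla\ln n\|_2^2\le C\chi^2$. With $\bar n:=m/|\Omega|$, the inequalities of \cite[Theorem~1.1]{H22} state that
\[
\io\varphi(n-\bar n)\le\frac1a\io n\ln\frac n{\bar n}+Ca\|\nabla\varphi\|_2^2,\qquad\io n\ln\frac n{\bar n}\le C\|\nabla\ln n\|_2^2
\]
for $a>0$ and $\varphi\in W^{1,2}(\Omega)$. As in \cite[Lemma~3.4]{H22}, the choice $\varphi=u\cdot\nabla\phi$ with small $a$ gives $\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|\nabla\ln n\|_2^2$, and thus the first claim.

Let $\mathcal P$ be the Helmholtz projection and let $v_t+Av=\mathcal P(n\nabla\phi)$ with $v(0)=u_0$. In $L^{4/3}$, the domain of $A^{7/8}$ embeds into $L^\infty$ (cf.\ \cite{Giga}). By duality, $\|e^{-tA}\mathcal Pz\|_4\le Ct^{-7/8}e^{-t/C}\|z\|_1$, so that $\|v\|_4\le C$. Now test the equation for $z:=u-v$ with $A^{1/2}z$. In $L^2$ we have $D(A^{1/4})\hookrightarrow L^4$, and therefore
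\[
\frac12\frac d{dt}\|A^{1/4}z\|_2^2+\|A^{3/4}z\|_2^2\le\|u\|_4\|\nabla u\|_2\|A^{1/2}z\|_4\le C(1+\|A^{1/4}z\|_2)\|\nabla u\|_2\|A^{3/4}z\|_2 .
\]
Young's inequality and Gronwall's lemma complete the proof.
\end{proof}

\noindent The fluid will be negligible on time intervals shorter than
\[
\tau_*:=\chi^{-11}\Lambda^{-4}.
\]
We fix $T\ge2\tau_*$ and aim at a bound for $\|n(\cdot,T)\|_2$ that is independent of $T$. We will need that a nonnegative solution of $\Lop h\approx0$ is flat wherever it is small.

\begin{lemma}\label{L:grad}
Let $\tau\le\tau_*$, and suppose that $0\le h\le M$ and $|\Lop h|\le F/(\chi^2\tau)$ in $\Omega\times(T-\tau,T)$. Then
\[
\sqrt\tau\,|\nabla h|\le C\min\big\{1,\ h\sqrt{\ln\chi}+\chi^{-1}\big\}\qquad\text{in }\Omega\times(T-\tfrac\tau2,T).
\]
\end{lemma}
\begin{proof}
Shift time so that the interval is $(0,\tau)$. Let $H:=e^{t\Delta}h(\cdot,0)$ and $Z:=\sup_t\sqrt t\|\nabla h\|_\infty$. Since $\Lambda\tau^{1/4}\le\chi^{-2}$, Duhamel's formula and \eqref{heat} yield
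\[
\|h-H\|_\infty+\sqrt t\,\|\nabla(h-H)\|_\infty\le C\chi^{-2}(1+Z).
\]
As $\sqrt t|\nabla H|\le C$, it follows that $Z\le C$, and the left-hand side is at most $C\chi^{-2}$.

Next we use Hamilton's estimate $t|\nabla H|^2\le H^2\ln(M/H)$ from \cite{Ham}. It holds here because $t|\nabla H|^2/H-H\ln(M/H)$ is a subsolution of the heat equation whose normal derivative is nonpositive by convexity of $\Omega$. Distinguishing the cases $H\ge\chi^{-2}$ and $H<\chi^{-2}$, we obtain $\sqrt t|\nabla H|\le C(H\sqrt{\ln\chi}+\chi^{-1})$. The claim follows.
\end{proof}

\subsection{Summability of the consumption at high densities}

Let $k_0$ be the least integer with $2^{-k_0}\le\tau_*$, so that $k_0\le C\chi^2$. For $k\ge k_0$, put $t_k:=T-2^{-k}$ and
\[
\mu_k:=\mu\,\mathbf 1_{\{t\ge t_k,\ n\ge2^k\chi^{-2}\}},\qquad|\mu_k|:=\int_{t_k}^T\!\!\io\mu_k\le mF2^{-k}.
\]
Let $w_k$ solve $\Lop w_k=\mu_k$, with $w_k=0$ for $t\le t_k$. By comparison, $0\le w_{k+1}\le w_k$ and $c+w_k\le M$. Testing with $1$ and with $w_k$ gives
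\begin{equation}\label{wk}
\io w_k(\cdot,T)=|\mu_k|,\qquad\int_{t_k}^T\|\nabla w_k\|_2^2\le M|\mu_k| .
\end{equation}
Since $|\Lop(c+w_k)|\le F2^k\chi^{-2}$ on $(t_k,T)$, Lemma~\ref{L:grad} shows that
\begin{equation}\label{old}
|\nabla c|^2\le2|\nabla w_k|^2+C2^k\qquad\text{in }\Omega\times(t_{k+1},T).
\end{equation}
We introduce the weights $\Psi_k:=\sinh(\lambda w_k)$ and the integer $J$ with $\chi^2\le2^J<2\chi^2$. The point of the next lemma is that its last term carries no factor $\chi$.

\begin{lemma}\label{L:absorb}
For $k\ge k_0+J$, we have in $\Omega\times(t_k,T)$ that
\[
\frac{\chi^2}4\Psi_k|\nabla c|^2\le\chi^2\Psi_{k-1}|\nabla w_{k-1}|^2+\chi^22^{-J}\Psi_{k-J}|\nabla w_{k-J}|^2+C2^k\Psi_k .
\]
\end{lemma}
\begin{proof}
By \eqref{old}, $|\nabla c|^2\le2|\nabla w_{k-J}|^2+C2^k\chi^{-2}$. Let $h:=w_{k-J}-w_{k-1}\ge0$.

At points where $\lambda h\ge J\ln2$, the inequality $\sinh(a+b)\ge e^b\sinh a$ for $a,b\ge0$ gives $\Psi_k\le\Psi_{k-1}\le2^{-J}\Psi_{k-J}$, and the claim follows.

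At all other points, $h\sqrt{\ln\chi}\le C/\chi$ by the choice of $\lambda$. On $(t_{k-1},T)$ we have $0\le\Lop h\le F2^{k-1}\chi^{-2}$, so Lemma~\ref{L:grad} gives $|\nabla h|^2\le C2^k\chi^{-2}$ at these points. Hence $|\nabla c|^2\le4|\nabla w_{k-1}|^2+C2^k\chi^{-2}$, and it remains to use $\Psi_k\le\Psi_{k-1}$.
\end{proof}

\noindent We can now prove the central estimate of this section.

\begin{lemma}\label{L:key}
We have $\sum_{k\ge k_0+J}2^k|\mu_k|\le e^{C\lambda}$.
\end{lemma}
\begin{proof}
Let $g$ solve the backward problem
\[
g_t+\Delta g+(u+b)\cdot\nabla g=\mu g\quad\text{in }\Omega\times(t_{k_0},T),\qquad g(\cdot,T)=1 .
\]
Then $0<g\le1$ and $\frac d{dt}\io ng=\io n\mu g$. Moreover $\sum_k2^k\mu_k\le2\chi^2n\mu$, because $\mu_k$ vanishes unless $2^k\le\chi^2n$. Consequently
\begin{equation}\label{exit}
\sum_k2^k\iint\mu_kg\le2\chi^2\int_{t_{k_0}}^T\!\io n\mu g\le2\chi^2m .
\end{equation}
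The function $G:=\sqrt g$ satisfies
\[
G_t+\Delta G+u\cdot\nabla G=\frac\mu2G-\frac{|\nabla G|^2}G-b\cdot\nabla G\le\Big(\frac\mu2+\frac{\chi^2}4|\nabla c|^2\Big)G ,
\]
while $\Lop\Psi_k=\lambda\cosh(\lambda w_k)\mu_k-\lambda^2\Psi_k|\nabla w_k|^2$. Since $\mu\le\mu_k+F2^k$ on $(t_k,T)$, we obtain there
\[
\frac d{dt}\io\Psi_kG+\lambda^2\io G\Psi_k|\nabla w_k|^2\le2\lambda e^{\lambda M}\io\mu_kG+F2^k\io\Psi_kG+\frac{\chi^2}4\io G\Psi_k|\nabla c|^2 .
\]
Let $D_k:=\int_{t_k}^T\io G\Psi_k|\nabla w_k|^2$. For $k\ge k_0+J$, we insert Lemma~\ref{L:absorb} and apply Gronwall's lemma on $(t_k,T)$. This interval has length $2^{-k}$, so the Gronwall factor is independent of $k$ and $\chi$. We have $\Psi_k(\cdot,t_k)=0$, $G(\cdot,T)=1$ and $\io\Psi_k(\cdot,T)\ge\lambda|\mu_k|$ by \eqref{wk}. Hence
\[
\lambda|\mu_k|+\lambda^2D_k\le C\lambda e^{\lambda M}\iint\mu_kG+C\chi^2\big(D_{k-1}+2^{-J}D_{k-J}\big).
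\]
Multiply by $2^k$ and sum over $k_0+J\le k\le K$. The terms containing $D$ on the right add up to at most $3C\chi^2\sum_{k=k_0}^K2^kD_k$. Those with $k\ge k_0+J$ are absorbed on the left, since $\lambda^2\ge3C\chi^2$ for large $\chi$. For the other $J$ terms, \eqref{wk} gives $2^kD_k\le MmFe^{\lambda M}$. Thus, with a constant $C_1$ independent of $K$,
\[
\sum_{k=k_0+J}^K2^k|\mu_k|\le e^{C_1\lambda}\Big(1+\sum_{k=k_0+J}^K2^k\iint\mu_kG\Big).
\]
Finally, we use $G\le\delta+g/\delta$ with $\delta:=\frac12e^{-C_1\lambda}$. The first part is absorbed on the left, and the second is controlled by \eqref{exit}. Now let $K\to\infty$.
\end{proof}

\subsection{From small consumption to boundedness}

By Lemma~\ref{L:key}, the quantity $2^k|\mu_k|$ is small for some $k$ of controlled size. One such scale is enough.

\begin{lemma}\label{L:L2}
We have $\|n(\cdot,T)\|_2\le\exp\exp(C\lambda)$.
\end{lemma}
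\begin{proof}
Lemma~\ref{L:key} provides $k$ with $k_0+J\le k\le e^{C\lambda}$ and $2^k|\mu_k|\le\chi^{-11}$. Put $w:=w_k$, $\sigma:=2^{-k}\chi^{-2}$ and $I:=(T-\sigma,T)$. By \eqref{wk} and \eqref{old},
\begin{equation}\label{onI}
|\mu_k|\le\chi^{-9}\sigma,\qquad\int_I\|\nabla w\|_2^2\le M\chi^{-9}\sigma,\qquad|b|^2\le2\chi^2|\nabla w|^2+\frac C\sigma\ \text{ on }I.
\end{equation}

\emph{Step 1: A good starting time.} Following the logarithmic estimate of \cite{W15}, let $\varphi:=\ln(1+n/\kappa)$, where $\kappa:=K/\sigma$ and $K\ge1$ is to be chosen. Then
\[
\frac d{dt}\io\varphi\ge\frac12\|\nabla\varphi\|_2^2-\frac12\io\frac{n^2}{(n+\kappa)^2}|b|^2 .
\]
We have $0\le\io\varphi\le m/\kappa$ and $n^2/(n+\kappa)^2\le\min\{1,n/\kappa\}$. So \eqref{onI} yields $\int_I\|\nabla\varphi\|_2^2\le C\sigma(K^{-1}+\chi^{-7})$, and there is $t_*\in I$ at which
\[
\|\nabla\varphi\|_2^2\le C(K^{-1}+\chi^{-7}),\qquad\|\nabla w\|_2^2\le C\chi^{-9}.
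\]
At this time, let $z:=(n-\kappa)_+$. On $\{n>\kappa\}$, a set of measure at most $m/\kappa$, we have $|\nabla z|=(z+2\kappa)|\nabla\varphi|$. The embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ therefore gives
\[
\|z\|_2\le C\|\nabla\varphi\|_2\big(\|z\|_2+2\sqrt{\kappa m}\big)+Cm .
\]
We fix $K$ so large that $C\|\nabla\varphi\|_2\le\frac12$ for large $\chi$. Since $\|\min\{n,\kappa\}\|_2^2\le\kappa m$, we conclude that $\|n(\cdot,t_*)\|_2^2\le C/\sigma$.

\emph{Step 2: Propagation to time $T$.} Let $B(t):=\int_{t_*}^t\|\nabla w\|_4^4$. By \eqref{onI} and the inequality $\|n\|_4^2\le C\|n\|_2\|\nabla n\|_2+C\|n\|_2^2$,
\[
\frac d{dt}\|n\|_2^2+\|\nabla n\|_2^2\le\io n^2|b|^2\le\frac12\|\nabla n\|_2^2+C\big(\sigma^{-1}+\chi^4\|\nabla w\|_4^4\big)\|n\|_2^2 .
\]
As long as $B(t)\le\chi^{-4}$, this implies
\begin{equation}\label{boot}
\|n(\cdot,t)\|_2^2+\int_{t_*}^t\|\nabla n\|_2^2\le\frac C\sigma .
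\end{equation}
The Gagliardo--Nirenberg inequality $\io n^3\le Cm\|\nabla n\|_2^2+Cm^3$ then gives
\[
\int_{t_*}^t\|\mu_k\|_2^2\le\Big(|\mu_k|\,F^3\int_{t_*}^t\io n^3\Big)^{1/2}\le C\chi^{-9/2}.
\]
On the other hand, testing $\Lop w=\mu_k$ with $-\Delta w$ yields
\[
\frac d{dt}\|\nabla w\|_2^2+\|\Delta w\|_2^2\le2\|\mu_k\|_2^2+2\Lambda^2\|\nabla w\|_4^2 .
\]
Integration by parts and elliptic regularity give $\|\nabla w\|_4^2\le C\|w\|_\infty\|\Delta w\|_2\le C\|\Delta w\|_2$. Hence
\[
B(t)\le C\int_{t_*}^t\|\Delta w\|_2^2\le C\big(\chi^{-9}+\chi^{-9/2}+\Lambda^4\sigma\big)\le C\chi^{-9/2}<\chi^{-4}.
\]
By continuity, \eqref{boot} persists up to $t=T$. Since $\sigma^{-1}=2^k\chi^2$ and $k\le e^{C\lambda}$, the proof is complete.
\end{proof}

\begin{lemma}\label{L:Linf}
We have $\|n(\cdot,t)\|_\infty+\|\nabla c(\cdot,t)\|_4\le\exp\exp(C\lambda)$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $N$ and $Y$ be the suprema of $\|n\|_\infty$ and $\|\nabla c\|_4$ over $(0,t)$. They are finite for each approximate solution. For $t\le2\tau_*$, Duhamel's formula and \eqref{heat} give
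\[
Y\le C+Ct^{1/4}(N+\Lambda Y),\qquad N\le\|n_0\|_\infty+Ct^{1/4}(\Lambda+\chi Y)N .
\]
Since $t^{1/4}(\Lambda+\chi)\le C\chi^{-7/4}$, a continuity argument shows that $N\le2\|n_0\|_\infty$ and $Y\le C$ on this interval. Together with Lemma~\ref{L:L2}, we get $N_2:=\sup_{t>0}\|n\|_2\le\exp\exp(C\lambda)$.

For $t\ge2\tau_*$ and $\delta\le\tau_*$, we start Duhamel's formula at $t-\delta$ and find
\[
\|\nabla c(\cdot,t)\|_4\le C\delta^{-1/2}+C\delta^{1/4}(N_2+\Lambda Y),\qquad
\|n(\cdot,t)\|_\infty\le C\delta^{-1}+C\delta^{1/4}(\Lambda+\chi Y)N .
\]
Taking $\delta=\tau_*$ in the first inequality yields $Y\le Y_*:=C(\tau_*^{-1/2}+N_2)$ for all $t$. Taking $\delta=\min\{\tau_*,(2C(\Lambda+\chi Y_*))^{-4}\}$ in the second yields $N\le C/\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\begin{proof}
First let $|S|\le\chi$. By \cite{H20}, the approximate solutions converge almost everywhere, along a sequence, to a generalized solution. By Lemma~\ref{L:Linf}, it satisfies \eqref{bound}.

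Given the bounds of Lemmas~\ref{L:fluid} and~\ref{L:Linf}, the higher regularity of this limit is standard. The argument is carried out in \cite[Sections~3.5--3.8]{H22} from Lemma~3.10 on, following \cite[Section~5]{CL}. The waiting time enters there only through such bounds, and the unit time lags can be replaced by arbitrarily short ones. Hence the solution is classical for all $t>0$. Uniformly in the approximation, Duhamel's formula gives
\[
\|n(t)-e^{t\Delta}n_0\|_\infty+\|c(t)-e^{t\Delta}c_0\|_\infty+\|u(t)-e^{-tA}u_0\|_2=O(t^{1/4})\qquad\text{as }t\searrow0,
\]
so the initial data are attained. The convergence as $t\to\infty$ is \cite[Theorem~1.3]{H22}.

Now assume \eqref{growth}, where without loss of generality $0\le\beta<1$. Take a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. The sensitivity $\zeta(n-N)\zeta(c-M)S$ is bounded by
\[
\chi_N:=\max\{2,\,S_0(M+1)L(N+1)^\beta\}.
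\]
For large $N$, we have $C\chi_N(\ln\chi_N)^{3/2}\le\ln\ln N$. By \eqref{bound}, the corresponding solution satisfies $n\le N$, so it solves the original problem.
\end{proof}

\section{Finite-time blow-up at the critical rate}

In this section $d\ge2$ and, without loss of generality, $0\in\Omega$. We write $B_R$ for the ball of radius $R$ about the origin and $G_\tau$ for the heat kernel of $\R^d$. The symbols $\alpha$, $\eta$, $h$, $m$, $A$ and $D$ take new meanings.

\subsection{Two traveling profiles}

Let $Q_\infty$ be the multiple of $e^{-|\xi|^2}\mathbf 1_{B_1}$ with integral $1$. Fix a radial $0\le h_0\in C_0^\infty(B_1)$ with $h_0(0)>0$ and integral $1$, and let $h:=h_0(\cdot-e_1)$. For $v>0$, put
\[
W_\infty(\xi):=\int_0^\infty(G_\tau*Q_\infty)(\xi+v\tau e_1)\,d\tau,\qquad V_\infty(\xi):=\int_0^\infty(G_\tau*h)(\xi+v\tau e_1)\,d\tau .
\]
These positive $C^1$ functions vanish at infinity, and $-\Delta-v\partial_1$ maps them to $Q_\infty$ and $h$. They will describe the depletion of the attractant and the leaked cells. The source $h$ is placed off-center so that the two profiles lean in opposite directions.

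\begin{lemma}\label{L:prof}
There are $v,\delta>0$ and $r\in(0,\frac14)$ such that the following hold.
\begin{itemize}
\item[(a)] $D^2W_\infty\le-\delta I$ in $\overline B_{3r}$, and $\xi\cdot\nabla W_\infty\le-\delta$ for $r\le|\xi|\le4$.
\item[(b)] $\sup_{|\xi|\ge6}V_\infty<\min_{\overline B_3}V_\infty$.
\item[(c)] If $(p,y),(q,y)\in\overline B_7\subset\R\times\R^{d-1}$ and $p>q$, then
\begin{align*}
W_\infty(q,y)-W_\infty(p,y)&\ge\delta(p-q)\quad\text{if }p+q\ge-\delta,\\
V_\infty(p,y)-V_\infty(q,y)&\ge\delta(p-q)\quad\text{if }p+q\le0 .
\end{align*}
\end{itemize}
\end{lemma}
\begin{proof}
We have $\|\nabla G_\tau(\cdot+v\tau e_1)\|_{L^1(B_R)}\le C_R\min\{\tau^{-1/2},\tau^{-(d+1)/2}\}$ uniformly in $v$. By dominated convergence, as $v\to0$ the gradients of $W_\infty$ and $V_\infty$ converge locally uniformly to those of the Newtonian potentials of $Q_\infty$ and $h$. By interior elliptic estimates, $D^2W_\infty$ also converges locally uniformly in $B_1$.

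The first Newtonian potential is radial, has negative radial derivative away from $0$, and has Hessian $-Q_\infty(0)I/d$ at $0$. This gives (a) for small $r$ and then small $v$.

The second has the form $-\Upsilon(|\xi-e_1|^2)$ with $\Upsilon'>0$ on $[0,\infty)$. Its minimum over $\overline B_3$ exceeds its maximum over $\partial B_6$. For small $v$ the same holds for $V_\infty$, and the maximum principle outside $B_6$ gives (b). If $p+q\le0$, then $(q-1)^2-(p-1)^2\ge2(p-q)$, which gives the second part of (c) for small $v$.

Now fix $v$. Each $G_\tau*Q_\infty$ is radial with negative radial derivative away from $0$. If $p>q$ and $p+q\ge0$, then $|p+v\tau|>|q+v\tau|$ for all $\tau>0$. Hence the quotient $(W_\infty(q,y)-W_\infty(p,y))/(p-q)$ is positive. So is its continuous extension $-\partial_1W_\infty(p,y)$ to $p=q\ge0$. Compactness yields the first part of (c).
\end{proof}

\subsection{A running and leaking aggregate}

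We use a rescaled time $s\ge s_0$, with $s_0$ large, and the radius $\rho(s):=\exp(-\int_2^s\alpha)$. The rate $\alpha$ and the mass $m$ of the aggregate are
\[
\alpha:=s^{-2/3},\quad m:=1+s^{-1}\quad\text{if }d=2,\qquad\quad\alpha:=(\ln s)^{-2},\quad m:=\rho^{d-2}\quad\text{if }d\ge3 .
\]
The leak rate $\eta:=-m'/m$ thus equals $1/(s^2+s)$ or $(d-2)\alpha$, respectively. Put $a:=m\rho^{2-d}$ and $A:=a\eta\rho^{-2}$. Then $a\to1$ and $A'/A\to0$, and $A$ increases to $\infty$ for large $s$. Moreover,
\begin{equation}\label{petro}
\int^\infty e^{-\gamma/\alpha(s)}\,ds<\infty\ \text{ for all }\gamma>0,\qquad\alpha^d\rho^{-d}\big(m(s)-m(\infty)\big)=o(A(s)).
\end{equation}
Define
\[
t(s):=\int_{s_0}^s\rho^2,\qquad T:=t(\infty),\qquad X(s):=-ve_1\int_s^\infty\rho,\qquad\xi(x,s):=\frac{x-X(s)}{\rho(s)} .
\]
Then $\partial_s\xi=\alpha\xi-ve_1$. In what follows, $C$ and $\gamma>0$ are independent of $s_0$ and of the parameter $\theta\in(0,1)$ introduced below. Since $\alpha$ decreases and $(1/\alpha)'\to0$, for $s_0\le s'<s\le\infty$ we have the two-sided bounds
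\begin{equation}\label{geom}
t(s)-t(s')\simeq\rho(s')^2D,\quad|X(s)-X(s')|\simeq\rho(s')D,\qquad D:=\min\{s-s',1/\alpha(s')\}.
\end{equation}
For large $s_0$, we have $T\le1$, and the region $\{|\xi|\le9\}$ stays in a compact subset of $\Omega$.

Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $[0,1]$, $\psi>0$ on $(1,\infty)$ and $\psi=1$ on $[2,\infty)$. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. Let
\[
Q(\xi,s):=Z(s)^{-1}e^{-|\xi|^2}\eta(s)^{\psi(|\xi|)}\zeta(|\xi|),
\]
where $Z$ normalizes the integral to $1$. Then $Q$ is radially nonincreasing, $Q\to Q_\infty$ boundedly and pointwise, and
\begin{equation}\label{Q}
|\nabla Q|\le C\ln(1/\eta)\,(Q+\eta),\qquad|Q_s|\le Cs^{-1}Q,\qquad|Z'/Z|\le Cs^{-1} .
\end{equation}

Let $\Gop z(t):=\int_0^te^{(t-t')\Delta}z(t')\,dt'$, with the Neumann semigroup of $\Omega$. We prescribe
\[
n:=n_1+n_2,\qquad n_1:=\theta a\rho^{-2}Q(\xi,s),\qquad n_2:=\Gop\Sigma,\qquad\Sigma:=\theta A\rho^{-2}h(\xi),
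\]
and let $c$ solve $c_t=\Delta c-nc$ with Neumann conditions and $c(\cdot,0)=1$. Both $n$ and $c$ are smooth and positive for $0<t<T$, and $c\le1$. We define the rescaled functions $W$ and $V$ by
\[
1-c=\theta W(\xi,s),\qquad n_2=\theta A(s)V(\xi,s).
\]

\begin{lemma}\label{L:close}
As $s\to\infty$, we have $(V,\nabla V,V_s)\to(V_\infty,\nabla V_\infty,0)$ locally uniformly in $\xi$. Given $\delta_1>0$, if $\theta$ is small and $s_0$ is large, then for all large $s$,
\[
|W_s|+|\nabla(W-W_\infty)|\le\delta_1\ \text{ in }\overline B_7,\qquad|D^2(W-W_\infty)|\le\delta_1\ \text{ in }\overline B_{3r}.
\]
\end{lemma}
\begin{proof}
For $\tau\le1$, the Neumann heat kernel is bounded by $C\tau^{-d/2}e^{-|x-y|^2/(C\tau)}$ (cf.\ \cite{Davies}). Suppose that $0\le z\le\rho^{-2}$ and that $z$ is supported in $\{|\xi|\le3\}$. Consider $\Gop z$ at a point $(x,t(s))$ with $|\xi(x,s)|\le R$. Since $dt'=\rho(s')^2ds'$, \eqref{geom} shows that the source at time $t(s')$ contributes at most $C_Re^{-\gamma D}\,ds'$. Furthermore,
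\begin{equation}\label{tail}
\int_{s_0}^{s-R'}e^{-\gamma D}\,ds'\le\frac{e^{-\gamma R'}}\gamma+\int_{s_0}^\infty e^{-\gamma/\alpha}\qquad\text{for }0\le R'\le s-s_0.
\end{equation}
Hence $\Gop n_1\le C\theta$ on $\{|\xi|\le9\}$, and $V$ is locally bounded because $A$ increases. The formula $\Gop n_2=\int_0^t(t-t')e^{(t-t')\Delta}\Sigma\,dt'$ has an extra factor $\rho(s')^2D$ in the integrand, which gives $\Gop n_2\le C\theta\eta(s_0)$ on $\{|\xi|\le9\}$. Since $1-c=\Gop(nc)$, we find $1-c\le C\theta$ there, and then
\[
|W-\theta^{-1}\Gop n_1|\le\theta^{-1}\Gop\big(n_1(1-c)+n_2\big)\le C(\theta+\eta(s_0))\qquad\text{for }|\xi|\le9.
\]

Fix $R'$ and consider the parts of $\theta^{-1}\Gop n_1$ and $V$ generated during $(s-R',s)$. After rescaling, they are bounded solutions of heat equations with zero initial data on domains exhausting $\R^d$. As $s\to\infty$, they therefore converge locally uniformly to the integrals defining $W_\infty$ and $V_\infty$, truncated at $\tau=R'$. The remaining parts are controlled by \eqref{tail}. For $V$, the last term of \eqref{tail} is replaced by $A(s)^{-1}\int_{s_0}^sAe^{-\gamma/\alpha}$, which tends to $0$. Letting $R'\to\infty$, we obtain $V\to V_\infty$ locally uniformly and
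\[
\limsup_{s\to\infty}\,\sup_{B_9}|W-W_\infty|\le C\Big(\theta+\eta(s_0)+\int_{s_0}^\infty e^{-\gamma/\alpha}\Big).
\]

To pass to derivatives, let $\mathcal M:=\partial_s+(\alpha\xi-ve_1)\cdot\nabla-\Delta$. Then
\[
\mathcal MV+\frac{A'}AV=h,\qquad\mathcal MW=a(Q+\eta V)(1-\theta W).
\]
Interior estimates bound all derivatives of $V$ locally. Because $Q$ and $Q_s$ are bounded, interior $W^{2,1}_p$ estimates apply first to $W$ and then to $W_s$. So $\nabla W$ and $W_s$ are H\"older continuous in $\overline B_8$, uniformly in $\theta$, $s_0$ and large $s$. In $B_1$ we have $Q=Z^{-1}e^{-|\xi|^2}$, so Schauder estimates give the same for $D^2W$ in $\overline B_{4r}$. Interpolation completes the proof.
\end{proof}

\noindent We fix $\delta_1$ small compared with $\delta$ and $\delta v$, and then fix $\theta$ and $s_0$ accordingly.

\subsection{The flux as a multiple of the signal gradient}

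\begin{lemma}\label{L:flux}
For all large $s$, there is a matrix field $\sigma$, smooth in $(x,t)$ and vanishing for $|\xi|\ge3$, such that
\[
n_t=\Delta n-\nabla\cdot(n\sigma\nabla c)\qquad\text{and}\qquad|\sigma|\le C\theta^{-1}\ln(1/\eta).
\]
\end{lemma}
\begin{proof}
Using $a'/a=(d-2)\alpha-\eta$, we compute
\[
\Delta n-n_t=\theta a\rho^{-4}\Big[\nabla_\xi\cdot\big(\nabla Q+(ve_1-\alpha\xi)Q\big)+q+\eta(h_0-h)\Big],\qquad q:=\eta(Q-h_0)-Q_s .
\]
The bracket equals $\nabla_\xi\cdot j$, where
\[
j:=\nabla Q+(ve_1-\alpha\xi)Q+\xi\int_0^1q(\tau\xi)\tau^{d-1}d\tau+\eta e_1\int_0^1h_0(\xi-\tau e_1)\,d\tau .
\]
As $q$ is radial with integral zero, the third term also equals $-\xi\int_1^\infty q(\tau\xi)\tau^{d-1}d\tau$ for $\xi\neq0$. Hence $j$ is supported in $\overline B_3$. By \eqref{Q} and the monotonicity of $Q$,
\begin{equation}\label{jb}
|j|\le C\ln(1/\eta)(Q+\eta),
\end{equation}
and $j$ is bounded in $C^1(\overline B_{3r})$.

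By Lemmas~\ref{L:prof}(a) and~\ref{L:close}, $W(\cdot,s)$ has exactly one critical point $\xi_*(s)$ in $B_4$. It lies in $B_r$ and depends smoothly on $s$. Take $\zeta_1\in C_0^\infty(B_{3r};[0,1])$ with $\zeta_1=1$ in $B_{2r}$, and let $p:=j(\xi_*)$. The field with components
\[
\frac1{d-1}\sum_l\partial_l\big[\zeta_1(\xi)(p_i\xi_l-p_l\xi_i)\big]
\]
is divergence-free and equals $p$ in $B_{2r}$. After subtracting it from $j$, we may assume $j(\xi_*)=0$ and retain the above bounds.

In $B_{3r}$, we then have $j=E(\xi-\xi_*)$ and $\nabla W=H(\xi-\xi_*)$. Here the smooth matrices $E$ and $H\le-\frac\delta2I$ are the averages of $Dj$ and $D^2W$ along the segment from $\xi_*$ to $\xi$. Thus
\[
B:=\zeta_1EH^{-1}+(1-\zeta_1)\frac{j\otimes\nabla W}{|\nabla W|^2}
\]
is smooth, is supported in $\overline B_3$, obeys the bound \eqref{jb}, and satisfies $B\nabla W=j$. Finally, $n=\theta a\rho^{-2}(Q+\eta V)$ and $\nabla c=-\theta\rho^{-1}\nabla W$, and $V$ is bounded from below in $\overline B_3$ for large $s$. So $\sigma:=-B/(\theta(Q+\eta V))$ has the required properties.
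\end{proof}

\subsection{Recovering time from the values of the solution}

To turn $\sigma(x,t)$ into a function of $(x,n,c)$, we show that a pair $(n,c)$ observed at $x$ during the passage of the aggregate is observed there at no other time. We abbreviate $n(x,s):=n(x,t(s))$, and likewise for $c$. By Lemma~\ref{L:prof}(b), we can fix $V_*$ with $\sup_{|\xi|\ge6}V_\infty<V_*<\min_{\overline B_3}V_\infty$.

\begin{lemma}\label{L:sep}
There is $\delta_2>0$ such that the following hold for all large $s$ and all $s'\ge s_0$.
\begin{itemize}
\item[(a)] If $|\xi(x,s)|\le3$, then $n(x,s)>\theta A(s)V_*$.
\item[(b)] If $|\xi(x,s)|\le4$ and $|\xi(x,s')|\ge6$, then $n(x,s')\le\theta A(s)V_*$.
\item[(c)] If $|\xi(x,s)|\le6$ and $|\xi(x,s')|\le6$, then $|s'-s|\le C$ and
\[
|c(x,s)-c(x,s')|+A(s)^{-1}|n(x,s)-n(x,s')|\ge\delta_2\theta|s'-s| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{L:close}.

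(b) Here $n(x,s')=n_2(x,s')$. Let $R$ be large. If $|s'-s|\le R^3$, then $\xi(x,s')$ stays bounded and $A(s')/A(s)\to1$, so the claim follows from Lemma~\ref{L:close}. Let $|s'-s|>R^3$. The source $\Sigma$ emits the mass $\theta A(s'')\rho(s'')^d\,ds''$ at time $s''<s'$, and the heat kernel is bounded by $C(|x-y|+\sqrt\tau)^{-d}e^{-|x-y|^2/(C\tau)}$. Using \eqref{geom}, we estimate the contributions to $n_2(x,s')/\theta$ from three ranges of $s''$.

If $s-s''>1/\alpha(s'')$, the source is at distance at least $\rho(s'')/(C\alpha(s''))$ from $x$, and the elapsed time is at most $C\rho(s'')^2/\alpha(s'')$. The contribution is at most $C\int_{s_0}^sAe^{-\gamma/\alpha}=o(A(s))$.

If $s''-s>1/\alpha(s)$, the distance is at least $\rho(s)/(C\alpha(s))$. The mass emitted after time $s$ is $\theta(m(s)-m(\infty))$, so the contribution is $o(A(s))$ by \eqref{petro}.

For the remaining $s''$, we have $\rho(s'')\simeq\rho(s)$ and $A(s'')\le CA(s)$. Those with $|s''-s|\ge R$ contribute at most $CA(s)\int_R^\infty\tau^{-d}d\tau\le CA(s)/R$. Those with $|s''-s|<R$ occur only if $s'>s+R^3$. Then the elapsed time is at least $R^3\rho(s)^2/C$ for large $s$, and they contribute at most $CA(s)R^{1-3d/2}$. Taking first $R$ and then $s$ large proves (b).

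(c) The bound $|s'-s|\le C$ follows from \eqref{geom}. By symmetry, let $\tau:=s'-s>0$. Write $\xi(x,s)=(p,y)$ and $q:=p-v\tau$. For $0\le\tau'\le\tau$, we have $\xi(x,s+\tau')=(p-v\tau',y)+o(1)\tau'$ as $s\to\infty$.

If $p+q\ge-\delta$, we integrate the derivative of $W$ along this path. Lemmas~\ref{L:close} and~\ref{L:prof}(c) give
\[
c(x,s)-c(x,s')\ge\theta\big(\delta v-C\delta_1-o(1)\big)\tau\ge\tfrac12\theta\delta v\tau .
\]
If $p+q<-\delta$, the same argument applied to $V$, together with $A'/A\to0$, gives
\[
n_2(x,s)-n_2(x,s')\ge\tfrac12\theta A(s)\delta v\tau .
\]
In this case also $|\xi(x,s')|^2-|\xi(x,s)|^2\ge\frac12\delta v\tau$. The factor $e^{-|\xi|^2}$ in $n_1$ therefore decreases at a fixed rate, while $a\rho^{-2}Z^{-1}$ has logarithmic derivative $o(1)$. The factor $\eta^{\psi(|\xi|)}\zeta(|\xi|)$ is no larger at $s'$ than at $s$. Hence $n_1(x,s')\le n_1(x,s)$, and (c) follows.
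\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

\begin{proof}
Take $s_1$ so large that Lemmas~\ref{L:flux} and~\ref{L:sep} apply for $s\ge s_1-1$. Let
\[
\Gamma(x,s):=(x,n(x,s),c(x,s)),\qquad\mathcal K:=\{(x,s):s\ge s_1,\ |\xi(x,s)|\le3\}.
\]
Fix $z=(x_z,s_z)\in\mathcal K$. By Lemma~\ref{L:sep}(c), $\Gamma$ is an immersion at $z$. So there are a neighborhood $U$ of $z$, a neighborhood $\mathcal O_z$ of $\Gamma(z)$ and a smooth $\tau_z:\mathcal O_z\to(s_z-1,s_z+1)$ with $\tau_z(\Gamma(x,s))=s$ for $(x,s)\in U$.

We can shrink $\mathcal O_z$ so that $\Gamma(x,s)\in\mathcal O_z$ and $s\ge s_1$ imply $(x,s)\in U$. Indeed, for $x$ near $x_z$, the times with $|\xi(x,s)|\ge6$ are excluded by parts (a) and (b) of Lemma~\ref{L:sep}. The other times lie in a compact interval, where part (c) and compactness apply. We may also assume that $n>\theta A(s_z)V_*$ on $\mathcal O_z$, and that the $x$-projections of all $\mathcal O_z$ lie in one compact subset of $\Omega$.

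For each integer $i$, finitely many $\mathcal O_z$ with $s_z\in[i,i+1]$ cover $\Gamma(\mathcal K\cap\{i\le s\le i+1\})$. Since $A\to\infty$, the resulting family is locally finite. Choose $0\le\omega_z\in C_0^\infty(\mathcal O_z)$ with $\sum\omega_z\le1$ everywhere and $\sum\omega_z=1$ on $\Gamma(\mathcal K)$. Define
\[
S(x,n,c):=\sum_z\omega_z(x,n,c)\,\sigma\big(x,t(\tau_z(x,n,c))\big).
\]
Then $S$ is smooth and vanishes near $\partial\Omega$. For $s\ge s_1$,
\[
S(\Gamma(x,s))=\sum_z\omega_z(\Gamma(x,s))\,\sigma(x,t(s))=\sigma(x,t(s)),
\]
because $\sigma$ vanishes outside $\mathcal K$. By Lemma~\ref{L:flux}, $(n,c)$ solves \eqref{free} on $[t(s_1),T)$.

On $\mathcal O_z$, we have $n>\theta A(s_z)V_*$, and the corresponding value of $|\sigma|$ is at most $C\theta^{-1}\ln(1/\eta(s_z))$. For large $s$,
\begin{align*}
d=2:&\quad\ln A\ge s^{1/3},&&\ln(1/\eta)\le3\ln s,\\
d\ge3:&\quad\ln A\ge s^{1/2},&&\ln(1/\eta)\le2\ln\ln s .
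\end{align*}
Hence the asserted bound for $|S|$ holds up to a constant factor $K$. Replacing $c$ by $Kc$ and $S$ by $K^{-1}S(x,n,c/K)$ preserves \eqref{free} and removes this factor.

Finally, we move the origin of time to $t(s_1)$. We have $\|n_1\|_\infty\ge\theta\rho^{-2}/C\to\infty$. The total mass $\theta m(s_0)\le2\theta$ is as small as we wish. If $d=2$, then $n_1$ converges to $\theta$ times the Dirac measure at $0$, since $m\to1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKL} \textsc{Ahn, J., Kang, K.} and \textsc{Lee, J.}: \emph{Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions}. arXiv:2206.01144.
\bibitem{CL} \textsc{Cao, X.} and \textsc{Lankeit, J.}: \emph{Global classical small-data solutions for a three-dimensional chemotaxis Navier--Stokes system involving matrix-valued sensitivities}. Calc. Var. Partial Differential Equations, 55:107, 2016.
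\bibitem{Davies} \textsc{Davies, E.~B.}: \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.
\bibitem{Giga} \textsc{Giga, Y.}: \emph{Domains of fractional powers of the Stokes operator in $L_r$ spaces}. Arch. Ration. Mech. Anal., 89:251--265, 1985.
\bibitem{Ham} \textsc{Hamilton, R.~S.}: \emph{A matrix Harnack estimate for the heat equation}. Comm. Anal. Geom., 1:113--126, 1993.
\bibitem{H20} \textsc{Heihoff, F.}: \emph{Global mass-preserving solutions for a two-dimensional chemotaxis system with rotational flux components coupled with a full Navier--Stokes equation}. Discrete Contin. Dyn. Syst. Ser. B, 2020. doi:10.3934/dcdsb.2020120.
\bibitem{H22} \textsc{Heihoff, F.}: \emph{Two new functional inequalities and their application to the eventual smoothness of solutions to a chemotaxis-Navier--Stokes system with rotational flux}. arXiv preprint, 2022.
\bibitem{LSU} \textsc{Lady\v zenskaja, O.~A., Solonnikov, V.~A.} and \textsc{Ural'ceva, N.~N.}: \emph{Linear and quasi-linear equations of parabolic type}. American Mathematical Society, 1968.
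\bibitem{LSWX} \textsc{Li, T., Suen, A., Winkler, M.} and \textsc{Xue, C.}: \emph{Global small-data solutions of a two-dimensional chemotaxis system with rotational flux terms}. Math. Models Methods Appl. Sci., 25:721--746, 2015.
\bibitem{Mooney} \textsc{Mooney, C.}: \emph{Finite time blowup for parabolic systems in two dimensions}. arXiv:1604.05616.
\bibitem{Pet} \textsc{Petrovsky, I.}: \emph{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}. Compositio Math., 1:383--419, 1935.
\bibitem{SWY} \textsc{Shi, F., Wang, W.} and \textsc{Yang, G.}: \emph{Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension}. arXiv:2612.03707.
\bibitem{Tao} \textsc{Tao, Y.}: \emph{Boundedness in a chemotaxis model with oxygen consumption by bacteria}. J. Math. Anal. Appl., 381:521--529, 2011.
\bibitem{Tuval} \textsc{Tuval, I.} et al.: \emph{Bacterial swimming and oxygen transport near contact lines}. Proc. Natl. Acad. Sci. USA, 102:2277--2282, 2005.
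\bibitem{WW} \textsc{Wang, Y.} and \textsc{Winkler, M.}: \emph{Finite-time blow-up in a repulsive chemotaxis-consumption system}. Proc. Roy. Soc. Edinburgh Sect. A, 153, 2023.
\bibitem{W10} \textsc{Winkler, M.}: \emph{Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model}. J. Differential Equations, 248:2889--2905, 2010.
\bibitem{W12} \textsc{Winkler, M.}: \emph{Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops}. Comm. Partial Differential Equations, 37:319--351, 2012.
\bibitem{W15} \textsc{Winkler, M.}: \emph{Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}. SIAM J. Math. Anal., 47:3092--3115, 2015.
\bibitem{W21} \textsc{Winkler, M.}: \emph{Can rotational fluxes impede the tendency toward spatial homogeneity in nutrient taxis(-Stokes) systems?} Int. Math. Res. Not. doi:10.1093/imrn/rnz056.
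\bibitem{W26} \textsc{Winkler, M.}: \emph{A dimension-independent critical exponent in a nutrient taxis system}. arXiv:2601.05338.
\bibitem{XO} \textsc{Xue, C.} and \textsc{Othmer, H.~G.}: \emph{Multiscale models of taxis-driven patterning in bacterial populations}. SIAM J. Appl. Math., 70:133--167, 2009.
\end{thebibliography}
\end{document}
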